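\documentclass[a4paper,11pt]{article}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newcommand{\BB}{{\mathcal B}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{A direct construction of thin systems of overlays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Thin systems of overlays were introduced by Dvo\v{r}\'ak~\cite{thin} as an
extension of Baker's technique for designing approximation schemes. He proved that
they exist, and can be found efficiently, in proper minor-closed classes and in
subgraph-closed classes of bounded degree with strongly sublinear separators.
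We give short elementary proofs of both results. For minor-closed classes, the
proof is an induction on the order of a clique minor, and uses neither the minor
structure theorem nor chordal partitions. It gives a linear-time algorithm and an
explicit bound on the treewidth. For classes of bounded degree, we obtain systems
of logarithmic size without using an algorithm for finding separators.
\end{abstract}

\section{Introduction}

The approximation schemes of Baker~\cite{baker} cut a planar graph into pieces,
each formed by a bounded number of consecutive layers of a breadth-first search.
The pieces have bounded treewidth, and if the position of the cuts is chosen at
random, then any given vertex is unlikely to be close to a cut. In general proper
minor-closed classes, one round of cutting is not enough. For example, a grid with
a universal vertex has diameter two, and so the whole graph fits into one piece.

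Dvo\v{r}\'ak~\cite{thin} isolated a weaker property which still suffices for the
algorithms. An \emph{overlay} of a graph $G$ is built from copies of the vertices
of $G$, so that the short walks starting in any vertex can be traced from one of
its copies. A class is \emph{thin} if each of its graphs has a small system of
overlays of bounded treewidth in which every vertex has, on average, only slightly
more than one copy. The main results of~\cite{thin}, in the notation recalled in
Section~\ref{sec-overlays}, state that proper minor-closed classes are
$(\bigstar,n^3,1)$-thin, and that subgraph-closed classes with bounded maximum
degree and strongly sublinear separators are $(\Ss,n^3,e^{(\log\log n)^2})$-thin.
The three parameters describe the type of the overlays, the running time, and the
number of the overlays.

We give simpler proofs of both statements, in a somewhat stronger form. The former
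classes are $(\bigstar,n,1)$-thin (Corollary~\ref{cor-minor}) and the latter are
$(\Ss,n^3,\log n)$-thin (Corollary~\ref{cor-sublin}). In particular, the
approximation schemes of~\cite[Section~3]{thin} run in linear time on every proper
minor-closed class. The only result that we use without proof is the theorem of
Mader~\cite{mader} that graphs excluding a fixed minor have bounded minimum degree,
and it is needed only to bound the running time.

Section~\ref{sec-overlays} contains the definitions. In Section~\ref{sec-classes},
we describe three elementary operations on overlays and then treat the two kinds of
classes in turn. The entire structural argument for minor-closed classes is
Lemma~\ref{lemma-main}.

\subsection{Related results}

The original proof for minor-closed classes~\cite{thin} starts from the structure
theorem of Robertson and Seymour. It handles the torsos using layered treewidth,
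and glues their overlays using star sums and shadow-complete layerings. The
simplest earlier proof we know of is Dvo\v{r}\'ak's later one via the
\emph{Baker game}~\cite{game}, which avoids the structure theorem and takes
quadratic time. It shows that winning strategies can be combined along clique-sums,
deduces that the game can be won on chordal graphs of bounded clique number, proves
that strategies lift from quotients by geodesic partitions, and applies this to a
geodesic partition of a minor-free graph with a chordal quotient. A strategy then
still has to be converted to overlays. We use the same basic moves as that game,
and likewise control the error by letting the pieces get wider. However, the four
steps just listed are replaced by a single induction in the graph itself.

The ingredients of this induction have a long history. Using a ball as a branch set
adjacent to the next layer is the standard proof of Wagner's bound~\cite{wagner} on
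the chromatic number of minor-free graphs, and Klein, Plotkin and Rao~\cite{kpr}
iterated this idea. Extending a clique minor by shortest paths to its branch sets
goes back to Andreae~\cite{andreae}; see also~\cite{prs,vdh}. Closest to our argument
is recent work of Illingworth et al.~\cite[Section~8.2]{iterated}, who use a clique
minor to bound the number of rounds of iterated breadth-first search in minor-free
graphs, for any fixed width of the pieces. Their argument suggested the form of our
induction. A bound for fixed width does not by itself give thinness, as every round
adds an error inversely proportional to the width and the number of rounds may grow
with the width.

For classes of bounded degree, the proof in~\cite{thin} combines polynomial
expansion~\cite{dn}, a separator algorithm~\cite{prs} and special tree
decompositions~\cite{twd} in a recursion of depth $O(\log\log n)$. We instead use
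the idea of Romero, Wrochna and \v{Z}ivn\'y~\cite{rwz} of cutting a weighted graph
into pieces with comparable weights; see also Elek and
Tim\'ar~\cite[Section~2]{et}. They obtain a probability distribution on deletion
sets by duality. Our only additions in this part are to use multiplicative
weights~\cite{ahk} in place of duality, which gives few sets and a fast algorithm,
and to turn the sets into overlays.

\subsection{Limitations of the argument}

Thinness does not prescribe how the treewidth depends on the precision, and we do
not optimize this. For $K_h$-minor-free graphs, our bound is a polynomial of degree
exponential in $h$. For the related notion of fractional treedepth-fragility, degree
$h-1$ can be achieved using the structure theorem~\cite{hlmr}. For classes of bounded
degree, our bound on the treewidth is worse than the one that can be extracted
from~\cite{thin}, and we do not know how to remove the assumption on the degree.

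\section{Thin systems of overlays}\label{sec-overlays}

All graphs are finite and simple, and connected graphs are non-empty. The
definitions in this section are those of~\cite{thin}.

\begin{definition}
Let $r$ be a positive integer. An \emph{$r$-neighborhood overlay} of a graph $G$ is
a triple $(H,f,\ell)$, where $H$ is a graph, $f$ is a homomorphism from $H$ to $G$,
and $\ell:V(H)\to\{0,\ldots,r\}$ satisfies the following conditions. We call the
elements of $f^{-1}(v)$ the \emph{copies} of $v$.
\begin{itemize}
\item[\textup{(O1)}] If $\ell(x)\ge 1$, then each neighbor of $f(x)$ in $G$ has a
copy $y$ adjacent to $x$ such that $\ell(y)\ge\ell(x)-1$.
\item[\textup{(O2)}] Each vertex of $G$ has a copy $x$ such that $\ell(x)=r$.
\end{itemize}
\end{definition}

Two special types of overlays are of interest. An \emph{$\Ss_r$-overlay} of $G$ is an
$r$-neighborhood overlay in which $f$ maps each component of $H$ isomorphically to an
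induced subgraph of $G$. For the second type, call a vertex \emph{simplicial} if its
neighbors are pairwise adjacent. Let $G^\star$ consist of $G$ and one new vertex $v_K$
with neighborhood $K$ for each non-empty clique $K$ of $G$. A
\emph{$\bigstar_r$-overlay} of $G$ is an $r$-neighborhood overlay of $G^\star$ in
which all copies of the new vertices are simplicial. Deleting these copies leaves an
$r$-neighborhood overlay of $G$.

\begin{definition}
A \emph{system} is a non-empty list of overlays of the same graph, with repetitions
allowed. Its \emph{size} is the length of the list. It has \emph{treewidth} at most
$t$ if all its graphs $H$ do. It has \emph{thickness} at most $\theta$ if for every
vertex of the overlaid graph, the number of its copies averaged over the list is at
most $\theta$.
\end{definition}

\begin{definition}
Let $\PP\in\{\Ss,\bigstar\}$. A class $\GG$ is \emph{$(\PP,p,q)$-thin} if there is a
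function $t$ with the following property. For all positive integers $r$ and $k$, given
an $n$-vertex graph $G\in\GG$, one can in time $O(p(n)+n\,\poly(q(n)))$ construct a
system of $\PP_r$-overlays of $G$ of thickness at most $1+1/k$, treewidth at most
$t(r,k)$ and size at most $\poly(q(n))$. The polynomials and the implicit constants
may depend on $\GG$, $r$ and $k$.
\end{definition}

\section{Thinness of graph classes}\label{sec-classes}

A \emph{layering} of a graph $G$ is a function $\lambda:V(G)\to\mathbb{Z}$ whose values
on adjacent vertices differ by at most one. The set $\lambda^{-1}(j)$ is the $j$-th
\emph{layer}, and a \emph{window of width $w$} is the subgraph induced by $w$
consecutive layers.

\subsection{Transformations of overlays}

In this subsection and the next one, we fix a positive integer $r$, a graph $F$, and an
independent set $S$ of simplicial vertices of $F$. Eventually, $F$ will be the graph
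$G^\star$ and $S$ the set of its new vertices.

For a real number $\eps\ge 0$ and an integer $t\ge 0$, an induced subgraph of $F$ is
\emph{$(\eps,t)$-good} if it has a system of exactly $2^t$ $r$-neighborhood overlays,
of thickness at most $e^\eps$ and treewidth at most $t$, in which all copies of the
vertices of $S$ are simplicial. Since overlays can be repeated, this property is
preserved when $\eps$ or $t$ is increased. Graphs with at most one vertex are
$(0,0)$-good.

The following operations are simple forms of the ones used in~\cite{thin} for
components, apex vertices and layerings.

\begin{lemma}\label{lemma-ops}
Let $G$ be an induced subgraph of $F$.
\begin{itemize}
\item[\textup{(a)}] If every component of $G$ is $(\eps,t)$-good, then so is $G$.
\item[\textup{(b)}] If $A\subseteq V(G)\setminus S$ and $G-A$ is $(\eps,t)$-good, then
$G$ is $(\eps,t+|A|)$-good.
\item[\textup{(c)}] Let $d$ be a power of two. If all windows of width $d+2r$ in some
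layering of $G$ are $(\eps,t)$-good, then $G$ is $(\eps+2r/d,\,t+\log_2 d)$-good.
\end{itemize}
\end{lemma}
\begin{proof}
(a) For $1\le i\le 2^t$, take the disjoint union of the $i$-th overlays of the components.

(b) It suffices to consider the case $A=\{a\}$. To each overlay of $G-a$, add a single
copy $x_a$ of $a$ with $\ell(x_a)=r$, adjacent to all copies of all neighbors of $a$.
Then (O2) holds, and (O1) holds at the old vertices. It holds at $x_a$ by (O2) for $G-a$.
Suppose that a copy $x$ of $v\in S$ becomes adjacent to $x_a$, and let $y$ be another
neighbor of $x$. Then $f(y)$ and $a$ are distinct neighbors of $v$. Hence they are
adjacent, and so are $y$ and $x_a$. Thus $x$ remains simplicial. The treewidth grows by
at most one, and we list each overlay twice.

(c) Let $\lambda$ be the layering and let $w=d+2r$. Let $G_j$ be the window formed by
the layers $j,\ldots,j+w-1$, and for $v\in V(G_j)$, let
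$$m_j(v)=\min\bigl(\lambda(v)-j,\;j+w-1-\lambda(v)\bigr).$$
In each overlay of $G_j$, replace $\ell(x)$ by $\min(\ell(x),m_j(f(x)))$ for all $x$.
If the new value is positive, then all neighbors of $f(x)$ in $G$ belong to $G_j$.
As $m_j$ changes by at most one along an edge, (O1) now holds with respect to $G$.

For $0\le b<d$ and $1\le i\le 2^t$, take the disjoint union of the $i$-th modified
overlays of the non-empty windows $G_j$ with $j\equiv b\pmod d$. For each vertex $v$,
there are $d$ consecutive integers $j$ such that $v\in V(G_j)$ and $m_j(v)\ge r$, and
thus each of these $d\,2^t$ unions satisfies (O2). The treewidth and simpliciality are
not affected. Every vertex lies in $w$ windows, so the thickness is at most
$\frac{w}{d}e^\eps\le e^{\eps+2r/d}$.
\end{proof}

A system showing that $G$ is $(\eps,t)$-good has at most $2^te^\eps|V(G)|$ vertices in
total, and at most $t$ times as many edges. Hence, when $r$, $\eps$, $t$, $|A|$ and $d$
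are bounded, each of the three constructions takes time $O(\|G\|)$, where
$\|G\|=|V(G)|+|E(G)|$.

\subsection{Proper minor-closed classes}

A \emph{$K_s$-model} is a family $\BB$ of $s$ pairwise disjoint sets of vertices, called
\emph{branch sets}, such that each of them induces a connected subgraph and any two are
joined by an edge. Let $\BB$ be such a model in $F$. A connected subgraph disjoint from
the branch sets is \emph{$\BB$-full} if it has a neighbor in each of them.

Rather than cutting a graph all the way down to trivial pieces, we only aim to cut it
into pieces that are not full. If $F$ has no $K_h$-minor, then for $s=h-1$ there is
nothing to do, while for $s=0$ this is the whole task. To pass from $s+1$ to $s$,
consider a window of a breadth-first search, and extend the ball that it surrounds to a
new branch set. A piece of the window that is not full for the larger model either has
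no neighbor in one of the old branch sets, and we are done with it, or has no neighbor
in the ball. In the latter case it avoids the first layer of the window, and we can
repeat the argument with one layer fewer.

\begin{lemma}\label{lemma-main}
Suppose that $F$ has no $K_h$-minor. Let $0\le s\le h-1$, let $d\ge 2r$ be a power of
two, and let
$$c_s(d)=h\,(4d)^{2^{h-1-s}-1}.$$
Let $G$ be an induced subgraph of $F$ and let $\BB$ be a $K_s$-model in $F-V(G)$. If every
connected induced subgraph of $G$ that is not $\BB$-full is $(\eps,t)$-good, then $G$ is
$(\eps+4r/d,\,t+c_s(d))$-good.
\end{lemma}
\begin{proof}
We use downward induction on $s$. By Lemma~\ref{lemma-ops}(a), we can assume that $G$ is
connected. We can also assume that $G$ is $\BB$-full and has at least two vertices, as
otherwise it is $(\eps,t)$-good. Then $\BB\cup\{V(G)\}$ is a $K_{s+1}$-model, and so
$s\le h-2$. In particular, the case $s=h-1$ is settled.

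Since $S$ is independent, there exists a vertex $z\in V(G)\setminus S$. Let $\lambda$ be
the layering of $G$ by the distance from $z$ in $G$. For each $B\in\BB$, let $P_B$ be a
shortest path in $G$ from $z$ to the set of vertices that have a neighbor in $B$. Let
$$P=\{z\}\cup\bigcup_{B\in\BB}V(P_B).$$
Each layer contains at most $\max(s,1)\le h-1$ vertices of $P$. Moreover,
$P\cap S=\emptyset$, since extending $P_B$ by an edge to $B$ gives an induced path in
$F$, and internal vertices of induced paths are not simplicial.

Let $w=d+2r$, $d'=4d^2$, $\gamma=4r/d'$ and $c'=c_{s+1}(d')$. We prove the following by
induction on $i=0,\ldots,w$.
\begin{itemize}
\item[($*$)] \emph{Every induced subgraph $G'$ of $G-P$ contained in $i$ consecutive
layers is $(\eps+i\gamma,\,t+ic')$-good.}
\end{itemize}
For $i=0$, the graph $G'$ is empty. Suppose that $i\ge 1$ and that $G'$ is contained in
the layers $j,\ldots,j+i-1$. Let
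$$B'=P\cup\{v\in V(G):\lambda(v)<j\}.$$
Every vertex of $B'$ is joined to $z$ by a path within $B'$, and $B'$ has a neighbor in
each branch set of $\BB$. Hence $\BB'=\BB\cup\{B'\}$ is a $K_{s+1}$-model in $F-V(G')$.
Each vertex of $G'$ in the layer $j$ is distinct from $z$, and thus it has a neighbor in
the layer $j-1$, which is a subset of $B'$.

Consider a connected induced subgraph $C$ of $G'$ that is not $\BB'$-full. If $C$ is not
$\BB$-full, then it is $(\eps,t)$-good by assumption. Otherwise, $C$ has no neighbor in
$B'$. Then $C$ is contained in the layers $j+1,\ldots,j+i-1$, and ($*$) for $i-1$ applies
to it. In both cases, $C$ is $(\eps+(i-1)\gamma,\,t+(i-1)c')$-good. The lemma for $s+1$,
applied to $G'$, $\BB'$ and $d'$, now gives ($*$) for $i$.

By ($*$) for $i=w$ and Lemma~\ref{lemma-ops}(b), every window of $G$ of width $w$ is
$(\eps+w\gamma,\,t+wc'+w(h-1))$-good. By Lemma~\ref{lemma-ops}(c), the graph $G$ is
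$$\bigl(\eps+w\gamma+2r/d,\;t+wc'+w(h-1)+\log_2 d\bigr)\text{-good}.$$
It remains to check the constants. Since $w\le 2d$ and $4d'=(4d)^2$, we have
$w\gamma\le 2r/d$ and $wc'\le c_s(d)/2$. Since $s\le h-2$, we also have
$w(h-1)+\log_2 d\le 2dh\le c_s(d)/2$.
\end{proof}

The proof is a linear-time algorithm in the following sense. Regard $h$, $r$, $d$, $\eps$
and $t$ as constants. Suppose that each vertex of $G$ is labelled by the indices of the
branch sets in which it has a neighbor, and that a subroutine returns the assumed system
for any non-full connected induced subgraph $C$ in time $O(\|C\|)$. Then the system for $G$
is obtained in time $O(\|G\|)$, by the same induction. Indeed, the components, their
fullness, the layering $\lambda$, the set $P$ and the neighbors of $P$ are found by
breadth-first search. The set $B'$ is never listed: a vertex of $G'$ has a neighbor in $B'$
exactly when it lies in the layer $j$ or has a neighbor in $P$, so the labels for $\BB'$
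are computed in time $O(\|G'\|)$. The algorithm for ($*$) is the algorithm for $s+1$, whose
subroutine calls either the given subroutine or the algorithm for ($*$) with $i-1$. As
$i\le w$ is bounded, it takes time $O(\|G'\|)$. Finally, the windows have total size at
most $w\|G\|$.

\begin{corollary}\label{cor-minor}
All proper minor-closed classes are $(\bigstar,n,1)$-thin. For a class that excludes $K_h$,
one can take $t(r,k)=(h+1)(64rk)^{2^h}$.
\end{corollary}
\begin{proof}
Let $G$ be an $n$-vertex graph with no $K_h$-minor, let $F=G^\star$, and let
$S=V(F)\setminus V(G)$. We claim that $F$ contains no $K_{h+1}$-model. A vertex $v\in S$
has degree at most $h-1$, and so it cannot form a branch set of such a model by itself. If
$v$ lies in a larger branch set, then it has a neighbor there. This neighbor is adjacent to
all other neighbors of $v$, and thus $v$ can be removed from the branch set. Removing all
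vertices of $S$ in this way would give a $K_{h+1}$-model in $G$, a contradiction.

Let $d$ be the power of two such that $8rk\le d<16rk$. Apply Lemma~\ref{lemma-main} to the
whole graph $F$, with $h+1$ in place of $h$, with $\BB=\emptyset$, and with $\eps=t=0$. Its
assumption is vacuous, as every connected subgraph is $\emptyset$-full. We obtain a system
of $\bigstar_r$-overlays of $G$ of thickness at most $e^{1/(2k)}\le 1+1/k$, treewidth at
most $t(r,k)$ and size at most $2^{t(r,k)}$, in time $O(\|F\|)$.

It remains to construct $F$ in time $O(n)$. By Mader's theorem~\cite{mader}, there is an
integer $a$ depending only on $h$ such that every non-empty graph with no $K_h$-minor has
a vertex of degree at most $a$. Hence $G$ has at most $an$ edges, and in time $O(n)$ we can
order its vertices so that each has at most $a$ earlier neighbors. The lists of earlier
neighbors allow us to test adjacency in constant time. Every non-empty clique consists of
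its last vertex and some of the earlier neighbors of this vertex, so there are only $2^an$
candidates to inspect.
\end{proof}

\subsection{Strongly sublinear separators}

Let $\GG$ be a subgraph-closed class of graphs of maximum degree at most $\Delta$, where
$\Delta$ is a positive integer. Suppose that $\GG$ has \emph{strongly sublinear separators}.
Thus, there are constants $c\ge 1$ and $0\le\delta<1$ such that every $n$-vertex graph in
$\GG$ has a set of at most $cn^\delta$ vertices whose removal leaves components with at most
$2n/3$ vertices.

We say that a set $X\subseteq V(G)$ is \emph{$t$-shattering} if all components of $G-X$ have
at most $t$ vertices. Small shattering sets exist by the argument of Lipton and
Tarjan~\cite{lt}, and they can be found greedily as in~\cite[Section~2]{et}.

\begin{lemma}\label{lemma-one}
For every $\eta\in(0,1]$, there exists a positive integer $t$ such that in each $n$-vertex
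graph $G\in\GG$, a $t$-shattering set of size at most $\eta n$ can be found in time $O(n^2)$.
\end{lemma}
\begin{proof}
Let $G$ be non-empty. As long as there is a component with $m>t$ vertices, delete its
separator and charge $cm^{\delta-1}$ to each of its $m$ vertices. Between consecutive charges
to a vertex, the size of its component drops by a factor of at least $3/2$. Hence each vertex
is charged at most
$$ct^{\delta-1}\sum_{i\ge 0}(2/3)^{(1-\delta)i},$$
and we choose $t$ so that this is at most $\eta/(2\Delta)$. Then at most $\eta n/(2\Delta)$
vertices are deleted. The remaining components have at least $n/2$ vertices in total, and at
most $\eta n/2$ edges of $G$ leave them. Consequently, $G$ has a set $A$ of at most $t$
vertices inducing a connected subgraph, such that the set $N(A)$ of its neighbors outside of
$A$ has size at most $\eta|A|$.

Since the degree is bounded, $G$ has $O(n)$ connected induced subgraphs with at most $t$
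vertices, and such a set $A$ is found by exhaustive search in time $O(n)$. We put $N(A)$ into
the output and repeat with the graph $G-(A\cup N(A))\in\GG$, until no vertex is left. The
chosen sets $A$ are disjoint, and they form the components left after deleting the output.
\end{proof}

Next, we find several shattering sets that rarely overlap. Each time a vertex is used, we make
it more expensive. After deleting a cheap set of vertices, the numbers of uses form a layering,
and within a window of this layering all prices are comparable.

\begin{lemma}\label{lemma-many}
For every positive integer $K$, there exists a positive integer $t$ as follows. Let $G\in\GG$
have $n\ge 2$ vertices and let $m=\lceil\log_2 n\rceil$. In time $O(n^2\log n)$, one can find
$t$-shattering sets $X_1,\ldots,X_m$ in $G$ such that each vertex belongs to at most $m/K$ of them.
\end{lemma}
\begin{proof}
Let $b=\max(4^K,3\Delta)$, and let $t$ be given by Lemma~\ref{lemma-one} for
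$\eta=b^{-3b}/(3b)$. We choose the sets one by one. Let $\lambda(v)$ be the number of sets
chosen so far that contain $v$, give $v$ the weight $b^{\lambda(v)}$, and let $W$ be the total
weight. The next set is the union of the following three sets, each of weight at most $W/(3b)$.
\begin{itemize}
\item Let $Y_1$ consist of the vertices $v$ that have a neighbor $u$ with
$\lambda(u)\ge\lambda(v)+2$. Its weight is at most $\Delta W/b^2\le W/(3b)$, and $\lambda$ is
a layering of $G-Y_1$.
\item Split $V(G)$ into $3b$ classes according to $\lambda(v)\bmod 3b$, and let $Y_2$ be the
lightest one. Each component $C$ of $G-(Y_1\cup Y_2)$ lies in fewer than $3b$ consecutive
layers, so the weights of its vertices differ by a factor of at most $b^{3b}$.
\item Apply Lemma~\ref{lemma-one} to each such component $C$, and let $Y_3$ be the union of the
resulting sets. The set found in $C$ has at most $\eta b^{3b}=1/(3b)$ times the weight of $C$.
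\end{itemize}
The set $Y_1\cup Y_2\cup Y_3$ is $t$-shattering and is found in time $O(n^2)$. Its weight is at
most $W/b$, so choosing it at most doubles the total weight. After $m$ steps, each vertex $v$
satisfies $4^{K\lambda(v)}\le b^{\lambda(v)}\le 2^mn\le 4^m$, and thus $\lambda(v)\le m/K$.
\end{proof}

The overlays are obtained by enlarging the pieces. Since $\log n=O(e^{(\log\log n)^2})$, the
following statement contains the second result of~\cite{thin}.

\begin{corollary}\label{cor-sublin}
All subgraph-closed classes of bounded maximum degree with strongly sublinear separators are
$(\Ss,n^3,\log n)$-thin.
\end{corollary}
\begin{proof}
Let $G\in\GG$ have $n\ge 2$ vertices, and let $r$ and $k$ be positive integers. Each ball of
radius $r$ in $G$ has at most $D=1+\Delta+\ldots+\Delta^r$ vertices. Let $t$ and
$X_1,\ldots,X_m$ be given by Lemma~\ref{lemma-many} for $K=kD^2$.

For $1\le i\le m$, partition $V(G)$ into the vertex sets of the components of $G-X_i$ and the
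single vertices of $X_i$. For each part $A$, take a separate copy of the subgraph of $G$ induced
by the vertices at distance at most $r$ from $A$, and set $\ell(x)=r-j$ when $x$ is the copy of
a vertex at distance $j$ from $A$. The disjoint union of these graphs is an $\Ss_r$-overlay of
$G$. Its components have at most $tD$ vertices, which bounds its treewidth.

The number of copies of a vertex $v$ in this overlay is the number of parts that meet the ball
of radius $r$ around $v$. It is at most $D$. As the ball is connected, it equals one unless
$X_i$ meets the ball, which happens for at most $Dm/K$ indices $i$. Hence the $m$ overlays form
a system of thickness at most $1+D^2/K=1+1/k$, constructed in time $O(n^2\log n)$.
\end{proof}

\end{document}
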